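\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\title{The moduli scheme of PBW deformations of a quantum unipotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\M}{\mathrm M_\chi}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
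\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We classify the filtered algebras whose associated graded algebra is $U_q^+(\fg)$, for every simple Lie algebra $\fg$ and $q$ not a root of unity. Outside types $\sA_2$ and $\sB_2$ they are the coideal subalgebras of split quantum symmetric pairs and their degenerations. We also treat all multiparameter twists, except in five types of small rank, and Kac--Moody algebras whose rank two subdiagrams have finite type. In each case the moduli scheme is an affine space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several important algebras arise from the positive part $U_q^+(\fg)$ of a quantum group by adding terms of lower degree to the quantum Serre relations. Among them are the algebras $U_q'(\mathfrak{so}_n)$ of \cite{GK}, the generalized $q$-Onsager algebras of \cite{BB} and, containing both, the coideal subalgebras of split quantum symmetric pairs \cite{Le,Ko}. Each has a filtration with associated graded algebra $U_q^+(\fg)$. One would like to know whether this property alone characterizes them, with no reference to an involution or a coproduct.

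We pose the question for all multiparameter forms of $U_q^+(\fg)$ at once. Let $\kk$ be an algebraically closed field of characteristic $0$, and let $q\in\kk^\times$ not be a root of unity. Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with Kac--Moody algebra $\fg$ and root lattice $Q$. Fix a bicharacter $\chi\colon Q\times Q\to\kk^\times$ such that
\begin{equation}\label{eq:chi}
\chi(\beta,\beta)=q^{(\beta,\beta)},\qquad\text{and hence}\qquad \chi(\beta,\beta')\chi(\beta',\beta)=q^{2(\beta,\beta')}.
\end{equation}
The $Q$-graded algebra $U=U_\chi$ has generators $E_i$ of degree $\alpha_i$ and relations
\[
S_{ij}:=(\ad E_i)^{1-a_{ij}}(E_j)=0\quad(i\ne j),\qquad\text{where }(\ad x)(y)=xy-\chi(|x|,|y|)\,yx .
\]
We call $\chi(\beta,\beta')=q^{(\beta,\beta')}$ the \textbf{untwisted} bicharacter. It gives $U=U_q^+(\fg)$.

Grade $U$ by height. A \textbf{PBW deformation} of $U$ over a commutative $\kk$-algebra $R$ is an $\N$-filtered $R$-algebra $D$ together with an isomorphism of graded $R$-algebras $\gr D\simeq R\otimes U$. Let $\M(R)$ be the set of their isomorphism classes. The torus $T=\Hom(Q,\kk^\times)$ acts on $U$, and so on the functor $\M$.

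\begin{problem}\label{prob}
Classify the PBW deformations of $U_q^+(\fg)$, and more generally of $U_\chi$.
\end{problem}

Xu and Yang \cite{XY} gave an algorithm to decide whether certain deformed Serre relations define a PBW deformation of $U_q^+(\fg)$, and carried out the classification in types $\sA_2$ and $\sB_2$. Type $\sA_2$ also falls under the theory of deformed potentials \cite{BT}. Kolb and Yakimov \cite{KY} realized quasi-split quantum symmetric pairs, for arbitrary diagonal braidings, by star products. To our knowledge no classification was known beyond rank two. We solve Problem~\ref{prob} for $U_q^+(\fg)$ for every simple $\fg$; type $\sA_1$, where $U$ is a polynomial ring, is trivial.

\begin{theorem}[Theorem~\ref{thm:moduli} and Remark~\ref{rem:qsp}]\label{thm:A}
Let $\fg$ be a simple Lie algebra of rank $n\geq2$, and let $\chi$ be untwisted. Then $\M$ is represented by an affine space. Its dimension is $7$ in type $\sA_2$ and $6$ in type $\sB_2$. In every other type its dimension is $n$, and the points with nonzero coordinates are the coideal subalgebras of the split quantum symmetric pair of $\fg$.
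\end{theorem}

For general $\chi$ the answer depends on a combinatorial invariant. Let $I_\chi$ be the set of $i\in I$ for which there is $\tau(i)\in I$ with
\begin{equation}\label{eq:tau}
\chi(\alpha_i,\beta)=\chi(\beta,\alpha_{\tau(i)})\qquad\text{for all }\beta\in Q .
\end{equation}
Then $\tau\colon I_\chi\to I$ is a partial isometry of the Dynkin diagram. We put $\sigma_i=\alpha_i+\alpha_{\tau(i)}$. If $\chi$ is untwisted, $\tau$ is the identity of $I$. Other choices of $\chi$ lead to Belavin--Drinfeld triples and to triality (Remark~\ref{rem:BD}). We consider three cases:
\begin{itemize}
\item[(F)] $A$ has finite type and no component of type $\sA_1,\sA_2,\sA_3,\sA_4$ or $\sB_2$;
\item[(S)] $A$ has type $\sA_3$ or $\sA_4$, and $\chi$ is untwisted;
\item[(K)] $A$ is indecomposable of infinite type, $a_{ij}a_{ji}\le3$ for $i\neq j$, and $q$ is transcendental over $\Q$.
\end{itemize}
Case (K) includes all affine types other than $\sA_1^{(1)}$ and $\sA_2^{(2)}$, and all connected simply laced diagrams of infinite type.

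\begin{theorem}[Theorems~\ref{thm:tangent} and~\ref{thm:moduli}]\label{thm:B}
In cases \textup{(F)}, \textup{(S)} and \textup{(K)}, the part of $\HH^2(U)$ of negative height is a multiplicity-free $T$-module with weights $-\sigma_i$, $i\in I_\chi$. The functor $\M$ is represented by the affine space $\mathbb A^{I_\chi}$, and the universal family is the algebra $\cB$ of Proposition~\ref{prop:family}.
\end{theorem}

We do not treat roots of unity, twisted bicharacters in the five types excluded from (F), or diagrams with $a_{ij}a_{ji}\geq4$.

In Section~\ref{sec:adapted} we construct one deformation parameter for each $\sigma_i$, by adapting the star product of \cite{KY}. The main task is to show that no other weight occurs. In Section~\ref{sec:weights} we degenerate $U$ along a reduced word, following De Concini and Kac \cite{DK}. The cohomology of the degenerate algebra is indexed by walks under the dot action of the Weyl group, which resemble Deodhar's distinguished subexpressions \cite{De}. A class of degree two allows at most two reflections, and we list the possibilities in Section~\ref{sec:tangent}. Weights of this kind are used in \cite{MPS,LM} to deform quantum affine spaces and log-canonical Poisson brackets; see \cite{LV} for a link between the latter and Belavin--Drinfeld bivectors. In Section~\ref{sec:moduli} we pass from the tangent space to $\M$ by the standard argument for deformations of negative weight (compare \cite{Pi,BG}).

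\subsection*{Notation}
The invariant form satisfies $(\alpha_i,\alpha_i)\in2\Z_{>0}$ and $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. In finite type, short roots have squared length $2$. We put $p_i=q^{(\alpha_i,\alpha_i)}$ and $Q_+=\sum\N\alpha_i$, and $|x|$ is the degree of a homogeneous element $x$. The height $\hgt$ is the linear form with $\hgt\alpha_i=1$. A subscript $<0$ denotes the sum of the weight spaces of negative height.

The dot action of the Weyl group $W$ is $w\cdot\nu=w(\nu+\rho)-\rho$. Dominant weights are always integral. For a weight $\nu$ we write $q^{2\nu}$ for the character $\beta\mapsto q^{2(\nu,\beta)}$ of $Q$, so that $q^{2\nu}(\alpha_i)=p_i^{\langle\nu,\alpha_i^\vee\rangle}$. In finite type, $\omega_i$ are the fundamental weights, $w_0$ is the longest element, $\nu^*=-w_0\nu$ and $\alpha_{i^*}=\alpha_i^*$.

\section{Deformations adapted to $\chi$}\label{sec:adapted}

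Here $A$ is any symmetrizable generalized Cartan matrix without components of type $\sA_1$. We construct a family of PBW deformations over $\mathbb A^{I_\chi}$ and show that its first order terms are linearly independent.

\subsection{Basic definitions}\label{sec:basic}
Let $\gamma\in Q$ have negative height. The weight space $\HH^2(U)_\gamma$ of the Hochschild cohomology classifies flat $Q$-graded deformations of $U$ over $\kk[\eps]/(\eps^2)$, with $|\eps|=-\gamma$. In such a deformation, homogeneous lifts of the $E_i$ satisfy
\begin{equation}\label{eq:firstorder}
S_{ij}=\eps f_{ij},\qquad f_{ij}\in U_{|S_{ij}|+\gamma}.
\end{equation}
The deformation is trivial exactly when the lifts can be chosen with all $f_{ij}=0$. Thus $\HH^2(U)_\gamma$ embeds linearly in the space of tuples $(f_{ij})$ modulo changes of lifts. The lifts are unique unless $-\gamma$ is a simple root.

Similarly, $\HH^1(U)_\gamma$ is the space of derivations of weight $\gamma$, and it vanishes unless $-\gamma$ is a simple root. So if $\HH^1(U)_\gamma$ or $\HH^2(U)_\gamma$ is nonzero, then
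\begin{equation}\label{eq:support}
\gamma+|S_{ij}|\in Q_+\qquad\text{for some } i\ne j .
\end{equation}

\begin{definition}
Let $\kk[c]=\kk[c_1,\dots,c_d]$ be $Q$-graded, with $\hgt|c_i|>0$. A \textbf{graded family} is a $Q$-graded $\kk[c]$-algebra structure $\cB$ on $\kk[c]\otimes U$ which reduces to $U$ at $c=0$. The coefficient of $c_i$ in the multiplication is a Hochschild cocycle $\kappa_i$ of weight $-|c_i|$. We call the $[\kappa_i]$ the \textbf{Kodaira--Spencer classes} of $\cB$.
\end{definition}

Every specialization $\cB_c$, with $c\in R^d$, is a PBW deformation over $R$.

\subsection{The partial isometry}
\begin{lemma}\label{lem:tau}
The map $\tau$ is well defined and injective, and $(\alpha_{\tau(i)},\alpha_{\tau(j)})=(\alpha_i,\alpha_j)$. The weights $\sigma_i$ are distinct. In finite type they are linearly independent.
\end{lemma}
\begin{proof}
If $i\ne j$ and $\xi=\alpha_i-\alpha_j$, then $(\xi,\xi)>0$ and so $\chi(\xi,\xi)\ne1$. Hence $i$ and $\tau(i)$ determine each other. Applying \eqref{eq:tau} twice gives $\chi(\alpha_i,\alpha_j)=\chi(\alpha_{\tau(i)},\alpha_{\tau(j)})$, so $\tau$ is an isometry. By \eqref{eq:chi}, condition \eqref{eq:tau} is equivalent to
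\begin{equation}\label{eq:sigma}
\chi(\,\cdot\,,\alpha_i+\alpha_{\tau(i)})=q^{2\alpha_i}.
\end{equation}
Therefore a relation $\sum m_i\sigma_i=0$ with $m_i\in\Z$ forces $\sum m_i\alpha_i$ to be orthogonal to $Q$. The last two assertions follow.
\end{proof}

\begin{remark}\label{rem:BD}
Let $A$ have finite type and let $\tau_0$ be a partial isometry of its diagram. The vectors $\alpha_i+\alpha_{\tau_0(i)}$ are linearly independent if and only if $\tau_0$ has no cycle of even length. In that case the rule
\[
b(\alpha_i+\alpha_{\tau_0(i)},\beta)=(\alpha_{\tau_0(i)}-\alpha_i,\beta)
\]
is alternating on their span, and so extends to a rational alternating form $b$ on $Q$. For $\chi=q^{(\,,\,)+b}$ the map $\tau$ extends $\tau_0$. This applies to every Belavin--Drinfeld triple \cite{BD} and to the triality of $\sD_4$.
\end{remark}

\subsection{The family}
The algebra $U$ is obtained from $U_q^+(\fg)$ by changing the product to $x*y=\psi(|x|,|y|)xy$, where $\psi$ is any bicharacter with $\psi(\beta,\beta')/\psi(\beta',\beta)=\chi(\beta,\beta')q^{-(\beta,\beta')}$. It inherits the usual skew derivations \cite[1.2.13, 1.4.3]{Lu}, given by $\partial_i(E_j)=\partial_i'(E_j)=\delta_{ij}$ and
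\[
\partial_i(xy)=\partial_i(x)y+\chi(|x|,\alpha_i)\,x\,\partial_i(y),\qquad
\partial_i'(xy)=\chi(\alpha_i,|y|)\,\partial'_i(x)y+x\,\partial'_i(y).
\]
One checks on monomials that $\partial_i$ commutes with $\partial_j'$. Let $\ell_i$ and $r_i$ be left and right multiplication by $E_i$. Take variables $c_i$ of degree $\sigma_i$, for $i\in I_\chi$, and define operators on $\kk[c]\otimes U$ by
\[
B_i=\ell_i+c_i\,\partial_{\tau(i)},\qquad B_j'=r_j+c_{\tau^{-1}(j)}\,\partial'_{\tau^{-1}(j)} .
\]
The second term is omitted where $\tau(i)$ or $\tau^{-1}(j)$ is undefined.

\begin{proposition}\label{prop:family}
Let $\cB$ be the $\kk[c]$-algebra generated by the $B_i$. The map $b\mapsto b(1)$ is a bijection $\cB\to\kk[c]\otimes U$, and it makes $\cB$ a graded family.
\end{proposition}
\begin{proof}
The commutator $[B_i,B'_j]$ is zero unless $j=\tau(i)$. In that case it multiplies $U_\beta$ by $c_i(\chi(\beta,\alpha_{\tau(i)})-\chi(\alpha_i,\beta))$, which is zero too. By induction on the height, $1$ is a cyclic vector both for $\cB$ and for the algebra generated by the $B_j'$. The first fact gives surjectivity, and the second gives injectivity. Finally, $B_i$ is homogeneous of degree $\alpha_i$ and reduces to $\ell_i$ at $c=0$.
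\end{proof}

\begin{proposition}\label{prop:KS}
The Kodaira--Spencer classes of $\cB$ are linearly independent.
\end{proposition}
\begin{proof}
Their weights are distinct, so it is enough to show that each $[\kappa_i]$ is nonzero. Since $\hgt\sigma_i=2$, the lifts in \eqref{eq:firstorder} are unique. We must therefore find $j$ such that $c_i$ has a nonzero coefficient $f_{ij}$ in $S_{ij}(B_i,B_j)(1)$.

Put $p=p_i$, $\theta=\chi(\alpha_i,\alpha_j)$, $n=1-a_{ij}$ and $(m)_p=(1-p^m)/(1-p)$. Then
\[
S_{ij}=\sum_{s=0}^n g_sE_i^{n-s}E_jE_i^s,\qquad g(z):=\sum_s g_sz^s=\prod_{r=0}^{n-1}(1-\theta p^rz).
\]
If $\tau(i)\ne i$, take $j=\tau(i)$. Then $\theta=p$ by \eqref{eq:tau}, so $g(p^{-1})=0$ and
\[
f_{ij}=\sum_s g_s\,(n-s)_p\,E_i^{n-1}=\frac{g(1)}{1-p}E_i^{n-1}\ne0 .
\]

If $\tau(i)=i$, take $j$ adjacent to $i$. Then $n\geq2$, $\chi(\alpha_j,\alpha_i)=\theta$ and $\theta^2=p^{1-n}\neq1$. With $u_m=(m-(m)_p)/(1-p)$, the coefficient of $c_i$ in $B_i^mB_jB_i^s(1)$ is
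\[
u_mE_i^{m-2}E_jE_i^s+\theta\,(m)_p(s)_p\,E_i^{m-1}E_jE_i^{s-1}+u_sE_i^mE_jE_i^{s-2}.
\]
The monomials $E_i^aE_jE_i^b$ with $a+b=n-2$ are linearly independent in $U$. Apply the linear form $E_i^aE_jE_i^b\mapsto\theta^{-b}$ to $f_{ij}$. Since $g(\theta^{-1})=g(p^{-1}\theta^{-1})=0$, the result is
\[
\sum_sg_s\theta^{-s}\bigl(u_{n-s}+\theta^2(n-s)_p(s)_p+\theta^2u_s\bigr)=\frac{\theta^2-1}{1-p}\sum_s s\,g_s\theta^{-s}.
\]
This is nonzero because $\theta^{-1}$ is a simple root of $g$.
\end{proof}

\begin{remark}\label{rem:qsp}
Let $\chi$ be untwisted and let all $c_i$ be nonzero scalars. Up to the normalization of $c$, the algebra $\cB_c$ is the star product model \cite{KY} of the subalgebra of $U_q(\fg)$ generated by the elements $F_i+c_iE_iK_i^{-1}$. This is the coideal subalgebra of the split quantum symmetric pair. If $A$ is simply laced, the relations of $\cB$ are $B_iB_j=B_jB_i$ for $a_{ij}=0$, and
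\[
B_i^2B_j-(q+q^{-1})B_iB_jB_i+B_jB_i^2=(1-q^{-2})\,c_iB_j\qquad\text{for }a_{ij}=-1 .
\]
\end{remark}

\section{The $T$-weights in $\HH^2(U)$}\label{sec:weights}

Throughout this section, either $A$ has finite type or we are in case (K). We bound the weight spaces of $\HH^1(U)$ and $\HH^2(U)$ in terms of reduced words (Proposition~\ref{prop:bound}). For a reduced word $\mathbf i=(i_1,\dots,i_N)$ we put $w_j=s_{i_1}\cdots s_{i_j}$ and $\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. In formulas indexed by $j$, the element $w_j$ is read as $1$ when $j=0$.

\subsection{A degeneration of $U$}\label{sec:degeneration}
In finite type, let $\mathbf i$ be a reduced word for the longest element, and let $\mathbf i'$ be the empty word. In case (K), list the elements of $I$ in some order. Let $\mathbf i$ consist of three copies of this list, and let $\mathbf i'$ be the reverse of $\mathbf i$. Any number of copies of the list forms a reduced word, because $W$ is infinite and irreducible \cite{Sp}. Primed symbols refer to $\mathbf i'$.

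\begin{lemma}\label{lem:degeneration}
There is an $\N$-filtration of $U$ by $Q$-graded subspaces with associated graded algebra
\[
\overline U=\kk[x_1]\otimes\dots\otimes\kk[x_N]\otimes K\otimes\kk[x'_{N'}]\otimes\dots\otimes\kk[x_1'],\qquad |x_j|=\beta_j,\quad|x_j'|=\beta_j' .
\]
Here $K$ is a finitely presented graded subalgebra of $U$, equal to $\kk$ in finite type, and $xy=\chi(|x|,|y|)\,yx$ whenever $x$ lies in an earlier factor than $y$.
\end{lemma}
\begin{proof}
Twisting by $\psi$ preserves the statement, so let $\chi$ be untwisted. Call an inclusion of graded algebras $C'\subset C$ a \emph{left step} of degree $\beta$ if $C=\bigoplus_n C'e^n$ is an Ore extension with $|e|=\beta$ and $(\ad e)(C')\subset C'$. A \emph{right step} is a left step between the opposite algebras.

We claim that one can descend from $U$ to a finitely presented $K$ by left steps of degrees $\beta_1,\dots,\beta_N$, followed by right steps of degrees $\beta'_1,\dots,\beta'_{N'}$. This proves the lemma. Indeed, place $K$ in filtration degree $0$, and give each adjoined variable a degree much larger than those of the variables adjoined before it. Then the skew derivations disappear in the associated graded algebra.

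In finite type the claim is the PBW theorem together with the Levendorskii--Soibelman relations \cite[I.6.8, I.6.10]{BrG}. The sign convention for $q$ in these relations is immaterial, since $U_q^+(\fg)=U_{q^{-1}}^+(\fg)$.

In case (K), let $T_w$ be Lusztig's automorphisms of $U_q(\fg)$ and put $K_w=U\cap T_w(U)$. We use two facts.
\begin{enumerate}[(i)]
\item The algebra $K_{s_i}$ is generated by the elements $(\ad E_i)^r(E_j)$, $j\ne i$ \cite[38.1]{Lu}. In particular, $\ad E_i$ preserves it and is locally nilpotent on it.
\item Along a reduced word the algebras $K_{w_j}$ decrease, and $U$ is a free $K_{w_j}$-module on the ordered monomials in the first $j$ root vectors \cite{Ki,Ta}.
\end{enumerate}
Let $ws_i>w$ and $e=T_w(E_i)$. By (ii), $K_w$ is free over $K_{ws_i}$ on the powers of $e$. Since $T_w^{-1}(K_{ws_i})\subset K_{s_i}$, fact (i) shows that $K_{ws_i}\subset K_w$ is a left step, with $\ad e$ locally nilpotent on $K_{ws_i}$. This gives the left steps from $U$ to $K_u$, where $u=w_N$.

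The anti-automorphism $\varsigma$ of $U_q(\fg)$ which fixes all $E_i$ and $F_i$ satisfies $\varsigma T_{s_i}\varsigma=T_{s_i}^{-1}$ \cite[37.2.4]{Lu}. Hence $\varsigma T_u^{-1}$ is an anti-isomorphism $K_u\to K_{u^{-1}}$, and it acts on degrees by $u^{-1}$. The word $\mathbf i'\mathbf i'$ is reduced, so there are left steps of degrees $u^{-1}\beta_j'$ from $K_{u^{-1}}$ to $K_{u^{-2}}$. Pulling them back gives the right steps, with $K$ anti-isomorphic to $K_{u^{-2}}$.

It remains to check that finite presentation passes from $C$ to $C'$ in a left step for which $\delta=\ad e$ is locally nilpotent on $C'$. Choose a finite-dimensional graded $\delta$-stable subspace $V\subset C'$ which generates $C$ together with $e$. Then $\delta$ extends to a locally nilpotent skew derivation of the tensor algebra $\mathrm TV$, and the Ore extension $\bigoplus_n \mathrm TV\,e^n$ maps onto $C$. It follows that $\mathrm TV$ maps onto $C'$. If $L$ is the kernel of the latter map, the kernel of the former is $\bigoplus_nLe^n$. As $C$ is finitely presented, this ideal is generated by a finite-dimensional graded $\delta$-stable subspace $L_0\subset L$. The ideal $(L_0)$ of $\mathrm TV$ is $\delta$-stable, so $\bigoplus_n(L_0)e^n$ is already an ideal. Hence $L=(L_0)$.
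\end{proof}

\subsection{Admissible sequences}
\begin{definition}
Let $\phi$ be a character of $Q$ and let $a\in\Z_{\ge-1}^N$. Put $J=\{j: a_j=-1\}$ and $\gamma_j=\sum_{l\le j}a_l\beta_l$. We call $a$ \textbf{$\phi$-admissible} if
\begin{equation}\label{eq:adm}
\phi(\beta_j)=q^{2(\gamma_{j-1},\beta_j)+a_j(\beta_j,\beta_j)}\qquad\text{for all }j\notin J .
\end{equation}
An \textbf{admissible pair} of weight $\gamma\in Q$ consists of a $\chi(\cdot,\gamma)$-admissible sequence $a$ for $\mathbf i$ and a $\chi(\gamma,\cdot)$-admissible sequence $a'$ for $\mathbf i'$. In finite type, where $a'$ is empty, we also require $\gamma_N=\gamma$. The \textbf{defect} of the pair is $|J|+|J'|$.
\end{definition}

\begin{proposition}\label{prop:bound}
Suppose that no admissible pair of weight $\gamma$ has defect $0$ or $1$. Then $\HH^1(U)_\gamma=0$ and
\[
\dim\HH^2(U)_\gamma\le\sum\dim K_{\gamma-\gamma_N-\gamma'_{N'}},
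\]
where the sum runs over the admissible pairs of weight $\gamma$ and defect $2$.
\end{proposition}
\begin{proof}
The algebra $\overline U$ is finitely presented. It therefore has a graded free bimodule resolution which is finitely generated in degrees $\le2$. Lift it to a filtered free resolution of $U$. The cochains of weight $\gamma$ and degree $\leq2$ form finite-dimensional spaces. The leading term of a cocycle is a cocycle for $\overline U$, and each homogeneous coboundary for $\overline U$ is the leading term of a coboundary. Hence
\[
\dim\HH^m(U)_\gamma\le\dim\HH^m(\overline U)_\gamma\qquad(m\le2).
\]

The right-hand side splits according to the degrees $a_j,a_j'\in\Z$ in the variables $x_j,x_j'$. We compute it as in the case $K=\kk$, which is treated in \cite{NSW}. Resolve $\overline U$ by the twisted tensor product \cite{BO} of the bar resolution of $K$ and the two-term resolutions of the polynomial factors. For fixed $\gamma,a,a'$, the cochain complex is a tensor product with one complex for each factor of $\overline U$.

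The complex for $K$ is a twisted Hochschild complex of weight $\gamma-\gamma_N-\gamma'_{N'}$. It begins in degree $0$ with the corresponding weight space of $K$. If $K=\kk$ it vanishes unless that weight is zero.

The complex for $x_j$ is zero if $a_j\le-2$, and it is $\kk$ in degree $1$ if $a_j=-1$. If $a_j\ge0$ it is $\kk\to\kk$ in degrees $0$ and $1$. The differential compares moving $x_j$ into its place from the left and from the right, so up to a unit it is
\[
\chi(\gamma_{j-1},\beta_j)-\chi(\beta_j,\gamma-\gamma_j).
\]
By \eqref{eq:chi}, this vanishes exactly when \eqref{eq:adm} holds at $j$ for $\phi=\chi(\cdot,\gamma)$. For $x'_j$ the two arguments of $\chi$ are exchanged.

Thus only admissible pairs contribute. A pair of defect $d$ contributes nothing in degrees less than $d$, and in degree $d$ it contributes a subspace of $K_{\gamma-\gamma_N-\gamma'_{N'}}$.
\end{proof}

Next we rewrite \eqref{eq:adm} as a rule for a walk. A character of $Q$ is called \textbf{dominant} if it equals $q^{2\nu}$ for a dominant weight $\nu$.

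\begin{lemma}\label{lem:walk}
Let $a$ be $\phi$-admissible, and put $\phi_j(\beta)=\phi(w_j\beta)\,q^{-2(\gamma_j,w_j\beta)}$ for $0\le j\le N$.
\begin{enumerate}[\rm(a)]
\item If a block of consecutive positions avoids $J$ and contains every letter of $I$, then $\phi_j$ is constant and dominant on that block.
\item If some $\phi_j$ is dominant, then $\phi=q^{2\lambda}$ for an integral weight $\lambda$.
\item Suppose that $\phi=q^{2\lambda}$, with $\lambda$ integral or $\lambda\in\frac12Q$, and put $\nu_j=w_j^{-1}(\lambda-\gamma_j)$. Then $\phi_j=q^{2\nu_j}$. For $j\in J$ we have $\nu_j=s_{i_j}\cdot\nu_{j-1}$. For $j\notin J$ we have $\nu_j=\nu_{j-1}$ and $a_j=\langle\nu_j,\alpha_{i_j}^\vee\rangle\in\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $i=i_j$. Condition \eqref{eq:adm} says that $\phi_{j-1}(\alpha_i)=p_i^{a_j}$. From the definitions,
\[
\phi_j(\beta)=\phi_{j-1}(s_i\beta)\,q^{2a_j(\alpha_i,\beta)}=\phi_{j-1}(\beta)\bigl(p_i^{a_j}/\phi_{j-1}(\alpha_i)\bigr)^{\langle\beta,\alpha_i^\vee\rangle}.
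\]
So $\phi_j=\phi_{j-1}$ for $j\notin J$, and (a) follows. For (b), if $\phi_j=q^{2\nu}$, take $\lambda=w_j\nu+\gamma_j$. In (c) we have $\nu_j=s_i(\nu_{j-1}-a_j\alpha_i)$. This equals $s_i\cdot\nu_{j-1}$ if $a_j=-1$. Otherwise \eqref{eq:adm} gives $a_j=\langle\nu_{j-1},\alpha_i^\vee\rangle$, and $\nu_j=\nu_{j-1}$.
\end{proof}

\section{The tangent space to $\M$}\label{sec:tangent}

The main result of this section is the description of $\HH^2(U)_{<0}$.

\begin{theorem}\label{thm:tangent}
In cases \textup{(F)}, \textup{(S)} and \textup{(K)} we have $\HH^1(U)_{<0}=0$, and the Kodaira--Spencer classes of $\cB$ form a basis of $\HH^2(U)_{<0}$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:KS} and~\ref{prop:bound}, it suffices to prove the following statement for one choice of the words $\mathbf i,\mathbf i'$.
\begin{itemize}
\item[($\star$)] Let $\gamma$ have negative height and satisfy \eqref{eq:support}. If there is an admissible pair of weight $\gamma$ and defect $\le2$, then $\gamma=-\sigma_i$ for some $i\in I_\chi$. Moreover, the pair is unique, its defect is $2$, and $\gamma=\gamma_N+\gamma'_{N'}$.
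\end{itemize}
The three cases are proved in Sections~\ref{sec:F}, \ref{sec:S} and~\ref{sec:K}.
\end{proof}

We repeatedly use that, for $\nu$ dominant and $y\in W$, the difference $\nu-y\cdot\nu$ lies in $Q_+$ and is zero only if $y=1$.

\subsection{Finite type}\label{sec:F}
\begin{lemma}\label{lem:finite}
Let $A$ have finite type. Let $a$ be admissible of weight $\gamma$ and defect $\le2$, and suppose that some $\phi_j$ equals $q^{2\nu}$ with $\nu$ dominant. In the notation of Lemma~\ref{lem:walk}, one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\gamma=\nu+\nu^*$;
\item $J$ consists of two positions $j<l$, and $\lambda=s_{i_j}\cdot\nu$, $(\gamma-\lambda)^*=s_{i_l}\cdot\nu$.
\end{enumerate}
If \textup{(b)} holds with $\nu=0$, then $\gamma=-\sigma_i$ for some $i\in I_\chi$, and $a$ is determined by $\gamma$.
\end{lemma}
\begin{proof}
Put $\mu=\gamma-\lambda$, so that $\nu_0=\lambda$ and $\nu_N=\mu^*$. By Lemma~\ref{lem:walk}, $\lambda=y\cdot\nu$ and $\mu^*=y'\cdot\nu$, where the lengths of $y$ and $y'$ add up to at most $|J|$.

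Evaluating $\chi(\cdot,\gamma)=q^{2\lambda}$ at $\gamma$ gives $(\gamma,\gamma)=2(\lambda,\gamma)$, that is, $(\lambda,\lambda)=(\mu^*,\mu^*)$. The weights $\lambda+\rho$ and $\mu^*+\rho$ are $W$-conjugate, so they have the same length as well. Therefore $(\lambda,\rho)=(\mu^*,\rho)$, and $y=1$ if and only if $y'=1$. If both are trivial we get (a). Otherwise both are simple reflections and we get (b).

Suppose that (b) holds with $\nu=0$. Then $\lambda=-\alpha_i$ and $\mu=-\alpha_m$, with $i=i_j$ and $m^*=i_l$. The equality $\chi(\cdot,\gamma)=q^{2\lambda}$ is \eqref{eq:sigma}, so $m=\tau(i)$. An occurrence of the letter $i$ before position $j$, or of $m^*$ after position $l$, would give an entry of $a$ equal to $-2$. Hence $j$ is the first occurrence of $i$ and $l$ is the last occurrence of $m^*$. Lemma~\ref{lem:walk}(c) now determines $a$.
\end{proof}

Let $v_+$ and $v_-$ be the products of the simple reflections in the two colour classes of a connected Dynkin diagram, and let $h$ be its Coxeter number. The alternating product $v_+v_-v_+\cdots$ with $h$ factors is a reduced expression for the longest element \cite[Ch.~V, \S6, Ex.~2]{Bou}.

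\begin{proof}[Proof of \textup{($\star$)} in case \textup{(F)}]
Every component has $h\ge6$. So we can choose $\mathbf i$ to begin with three disjoint blocks, each containing every letter. One of them avoids $J$. By Lemma~\ref{lem:walk}(a), Lemma~\ref{lem:finite} applies, and we are in its case (b) because $\hgt\gamma<0$.

The tables of \cite{Bou} show that all fundamental weights have height at least $2$ when $h\ge5$. If $\nu\ne0$, it follows that $\hgt\nu\ge\langle\nu,\alpha_i^\vee\rangle+1$, that is $\hgt(s_i\cdot\nu)\ge0$, for every $i$. This contradicts $\hgt\gamma<0$. Hence $\nu=0$.
\end{proof}

\subsection{Types $\sA_3$ and $\sA_4$}\label{sec:S}
\begin{proof}[Proof of \textup{($\star$)} in case \textup{(S)}]
Let $n$ be the rank, and take the word of period $n$
\[
\mathbf i=(1,3,2,1,3,2)\qquad\text{or}\qquad\mathbf i=(1,3,2,4,1,3,2,4,1,3).
\]
Since $\chi$ is untwisted, Lemma~\ref{lem:walk}(c) applies with $\lambda=\gamma/2$, and $\nu_N=\lambda^*$.

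We first show that some $\nu_j$ is dominant. Suppose not. Then $J$ meets every block of $n$ consecutive positions. So $J=\{j<l\}$, with $j\le n$, $l>N-n$ and $l-j\le n$. Put $i=i_j$, $i'=i_l$ and $\nu=\nu_j$. As $\lambda$ and $\lambda^*$ have the same height,
\[
\lambda=\nu-b\alpha_i,\qquad\lambda^*=\nu-b\alpha_{i'},\qquad b=\langle\nu,\alpha_i^\vee\rangle+1=\langle\nu,\alpha_{i'}^\vee\rangle+1 .
\]

Assume $i=i'$. Then $l=j+n$ and $\lambda=\lambda^*$. Each letter $m\ne i$ occurs both inside and outside $[j,l]$, so $\nu$ and $\lambda$ take values in $\N$ on $\alpha_m^\vee$. Choosing $m$ adjacent to $i$ shows that $b\in\Z$. Their values on $\alpha_i^\vee$ are $b-1$ and $-b-1$. Neither weight is dominant, so $b=0$. Now $i$ is the only node at which $\lambda$ is negative, whence $i=i^*$, $n=3$ and $i=2$. From $\lambda=\lambda^*$ and $\hgt\lambda<0$ we get $\lambda=-\omega_2$. Then $\gamma=-\alpha_1-2\alpha_2-\alpha_3$, which violates \eqref{eq:support}.

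Assume $i\ne i'$. The letter $i$ occurs again at position $j+n>l$, so $\langle\lambda^*,\alpha_i^\vee\rangle\in\N$. In particular $b\ne0$. The vector $\lambda-\lambda^*=b(\alpha_{i'}-\alpha_i)$ changes sign under $*$, so $i'=i^*$. The inequalities on $j$ and $l$ then leave only $n=3$ and $J=\{2,4\}$. In that case
\[
\langle\nu,\alpha_1^\vee\rangle=\langle\nu,\alpha_3^\vee\rangle=\langle\lambda^*,\alpha_3^\vee\rangle\in\N,\qquad\langle\nu,\alpha_2^\vee\rangle=a_3\in\N ,
\]
so $\nu$ is dominant, a contradiction.

Thus Lemma~\ref{lem:finite}(b) holds, and it remains to show that its weight $\nu$ is zero. In type $\sA_4$ we have $h=5$, and the argument of case (F) applies. In type $\sA_3$ the fundamental weights have heights $\frac32,2,\frac32$. If $\nu\ne0$, then $\hgt(s_i\cdot\nu)<0$ forces $\nu=\omega_i$ with $i\in\{1,3\}$. This applies to both $i_j$ and $i_l$, so $\lambda=\lambda^*=\omega_i-2\alpha_i$. But this weight is not fixed by $*$.
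\end{proof}

\subsection{Infinite type}\label{sec:K}
\begin{proof}[Proof of \textup{($\star$)} in case \textup{(K)}]
Each of the words $\mathbf i,\mathbf i'$ consists of three blocks containing every letter. By Lemma~\ref{lem:walk} there are dominant weights $\nu,\nu'$ such that
\[
\chi(\cdot,\gamma)=q^{2(y\cdot\nu)},\qquad\chi(\gamma,\cdot)=q^{2(y'\cdot\nu')},
\]
where $y$ and $y'$ have lengths at most $|J|$ and $|J'|$. Put $\xi=\nu-y\cdot\nu$, $\xi'=\nu'-y'\cdot\nu'$ and $\eta=\gamma+\xi+\xi'$. By \eqref{eq:chi},
\[
(\eta,\alpha_m)=(\nu+\nu',\alpha_m)\ge0\qquad\text{for all }m\in I .
\]

Write $\eta=\eta_+-\eta_-$, where $\eta_\pm\in Q_+$ have disjoint supports. By \eqref{eq:support}, $\eta_-$ is supported on at most two nodes, and by assumption the form is positive definite there. Since
\[
0\le(\eta,\eta_-)\le-(\eta_-,\eta_-),
\]
we get $\eta\in Q_+$. For an indecomposable matrix of infinite type, a dominant element of $Q_+$ is zero or, in the affine case, a multiple of the null root \cite[Theorem~4.3]{Ka}. In both cases $\eta$ is orthogonal to $Q$. Hence $\nu$ and $\nu'$ vanish on all simple coroots, and we may take $\nu=\nu'=0$.

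The two expressions for $\chi(\gamma,\gamma)$ now give $(\xi,\gamma)=(\xi',\gamma)$, that is, $(\xi,\xi)=(\xi',\xi')$. Each of $\xi,\xi'$ is supported on at most two nodes, so $\xi=0$ if and only if $\xi'=0$. They are not both zero, since $\eta\in Q_+$ and $\hgt\gamma<0$. Therefore $|J|=|J'|=1$, $\xi=\alpha_i$ and $\xi'=\alpha_m$ for some $i,m$. Then $\hgt\eta<2$, so $\eta=0$ and $\gamma=-\alpha_i-\alpha_m$. By \eqref{eq:sigma}, $m=\tau(i)$.

As in Lemma~\ref{lem:finite}, $J$ consists of the first occurrence of $i$ in $\mathbf i$, and $J'$ of the first occurrence of $m$ in $\mathbf i'$. This determines the pair. Finally, apply Lemma~\ref{lem:walk}(c) with $\lambda=-\alpha_i$. It gives $\nu_N=s_i\cdot(-\alpha_i)=0$, that is, $\gamma_N=-\alpha_i$. In the same way $\gamma'_{N'}=-\alpha_m$.
\end{proof}

\subsection{Types $\sA_2$ and $\sB_2$}
To complete Theorem~\ref{thm:A} we include a short treatment of these two types; compare \cite{XY,BT}. Let $\chi$ be untwisted, and write $x=E_1$, $y=E_2$, with $\alpha_1$ long. Put $t=q+q^{-1}$ in type $\sA_2$ and $t=q^2+q^{-2}$ in type $\sB_2$, so that $t\ne2$. For a linear combination $\Psi$ of cyclic words, let $\Psi_x,\Psi_y$ be its cyclic derivatives. They satisfy
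\begin{equation}\label{eq:cyclic}
[x,\Psi_x]+[y,\Psi_y]=0 .
\end{equation}
For $\Theta=x^2y^2-\frac t2xyxy$ we have
\[
\Theta_x=xy^2-t\,yxy+y^2x,\qquad\Theta_y=x^2y-t\,xyx+yx^2 .
\]
The Serre relations are $\Theta_y=\Theta_x=0$ in type $\sA_2$, and $\Theta_y=[y,\Theta_x]=0$ in type $\sB_2$. Put
\begin{gather*}
\Phi=\Theta+c_1x^3+c_2y^3+c_3x^2+c_4xy+c_5y^2+c_6y+c_7x,\\
\mathcal C=\kk[c_1,\dots,c_7]\langle x,y\rangle/(\Phi_x,\Phi_y),
\end{gather*}
and grade the $c_i$ so that $\Phi$ is homogeneous.

\begin{proposition}\label{prop:ranktwo}
The algebra $\mathcal C$ is a graded family over $\kk[c_1,\dots,c_7]$ in type $\sA_2$, and over $\kk[c_1,\dots,c_6]$ in type $\sB_2$. In both types its Kodaira--Spencer classes form a basis of $\HH^2(U)_{<0}$, and $\HH^1(U)_{<0}=0$.
\end{proposition}
\begin{proof}
In the degree-lexicographic order with $x>y$, the leading words of the relations are $xy^2$ and $x^2y$. Their only overlap is $x^2y^2$, and \eqref{eq:cyclic} resolves it. By the diamond lemma \cite{Be}, $\mathcal C$ is free over $\kk[c_1,\dots,c_7]$. Setting $c_1=\dots=c_6=0$ leaves the conditions that $\Theta_y=0$ and that $\Theta_x$ is central. By \eqref{eq:cyclic}, these are the relations of type $\sB_2$. This proves the first assertion.

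The derivations $(x,y)\mapsto(1,0)$ and $(x,y)\mapsto(0,1)$ of the free algebra send $\Theta_y$ to $(2-t)(xy+yx)$ and $(2-t)x^2$. Both are nonzero in $U$, so $\HH^1(U)_{<0}=0$.

Take a first order deformation of weight $\gamma$, with $\hgt\gamma<0$. In type $\sA_2$ its relations are $\Theta_x=\eps f$ and $\Theta_y=\eps g$, where $f,g$ have degree $\le2$. By \eqref{eq:cyclic},
\begin{equation}\label{eq:closed}
[x,f]+[y,g]=0\quad\text{in }U .
\end{equation}
In the free algebra the left-hand side is thus a linear combination of $\Theta_x$ and $\Theta_y$. Making $x$ and $y$ commute shows that the combination is zero, because $t\ne2$. Hence $xf+yg$ is invariant under cyclic rotation of words, and $(f,g)=(\Psi_x,\Psi_y)$ for some $\Psi$ of degree $1$, $2$ or $3$. There are nine cyclic words of these degrees. The two possible changes of lifts add multiples of $(2-t)xy^2$ and $(2-t)x^2y$ to $\Psi$. The other seven words are those in $\Phi-\Theta$, which settles type $\sA_2$.

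In type $\sB_2$ the relations are $\Theta_y=\eps g$ and $[y,\Theta_x]=\eps g'$. Since $\Theta_x$ is central in $U$, we have $[\,\cdot\,,\Theta_x]=\eps\delta$ for a derivation $\delta$ of $U$. It satisfies
\[
\delta(x)=-[y,g],\qquad\delta(y)=g',\qquad\delta(\Theta_x)=0,
\]
and its weight $\zeta=\gamma+\alpha_1+2\alpha_2$ has height $\le2$.

We claim that $\delta$ is inner. Use the word $(1,2,1,2)$. By Lemmas~\ref{lem:walk}(a) and~\ref{lem:finite}, an admissible sequence of defect $\le1$ has weight $2\nu$ with $\nu$ dominant. Such a weight is zero or has height $\ge3$. If $\zeta\neq0$, the claim therefore follows from Proposition~\ref{prop:bound}. If $\zeta=0$, then $g$ has degree $\alpha_1-\alpha_2$, so $g=0$. Thus $\delta(x)=0$ and $\delta(y)\in\kk y$, and $\delta(\Theta_x)=0$ forces $\delta=0$.

Write $\delta=[\,\cdot\,,f]$ with $f\in U_\zeta$. Then $g'=[y,f]$ and \eqref{eq:closed} holds. As before, $(g,g')=(\Psi_y,[y,\Psi_x])$, and the words $xy^2$ and $x^2y$ can be removed from $\Psi$. The word $x$ contributes nothing. The remaining six words give nonzero pairs $(g,g')$ of distinct weights, none equal to $-\alpha_1$ or $-\alpha_2$. So they give a basis.
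\end{proof}

\section{The moduli scheme $\M$}\label{sec:moduli}

We can now identify the functor $\M$.

\begin{theorem}\label{thm:moduli}
In cases \textup{(F)}, \textup{(S)} and \textup{(K)}, the map $c\mapsto\cB_c$ is an isomorphism $\mathbb A^{I_\chi}\to\M$. For untwisted $\chi$, the map $c\mapsto\mathcal C_c$ is an isomorphism $\mathbb A^7\to\M$ in type $\sA_2$, and $\mathbb A^6\to\M$ in type $\sB_2$.
\end{theorem}

Before proving this, we record what happens when the identification of $\gr D$ with $U$ is forgotten.

\begin{corollary}
In cases \textup{(F)} and \textup{(S)}, the $T$-orbits in $\M$ are indexed by the subsets of $I_\chi$. In particular, there are only finitely many filtered $\kk$-algebras $D$ with $\gr D\simeq U$, up to isomorphism. If moreover $\fg$ is simple and $\chi$ is untwisted, their isomorphism classes correspond to the subsets of $I$ modulo diagram automorphisms.
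\end{corollary}
\begin{proof}
The coordinates $c_i$ are $T$-eigenvectors, and their weights are linearly independent by Lemma~\ref{lem:tau}. So the orbit of $c$ is determined by $\{i:c_i\ne0\}$. Isomorphism classes of filtered algebras are the orbits of the graded automorphism group of $U$ on $\M(\kk)$. For $\fg$ simple of rank at least $2$, the automorphism group of $U_q^+(\fg)$ is generated by $T$ and the diagram automorphisms \cite{Ya}. The latter permute the $c_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
By Theorem~\ref{thm:tangent} and Proposition~\ref{prop:ranktwo}, the families in question satisfy the hypotheses of Proposition~\ref{prop:universal} below.
\end{proof}

\begin{proposition}\label{prop:universal}
Let $\cB$ be a graded family over $\kk[c_1,\dots,c_d]$ whose Kodaira--Spencer classes form a basis of $\HH^2(U)_{<0}$. Assume that $\HH^1(U)_{<0}=0$. Then every PBW deformation $D$ of $U$ over $R$ is isomorphic to $\cB_c$ for a unique $c\in R^d$, by a unique isomorphism.
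\end{proposition}
\begin{proof}
Since $U$ is finitely presented, $\HH^m(U,R\otimes U)=R\otimes\HH^m(U)$ for $m\le2$. Split the filtration, so that $D=R\otimes U$ with multiplication $\sum_{r\ge0}m_r$, where $m_r$ lowers the height by $r$. Write the multiplication of $\cB_c$ as $\sum m_r^c$ in the same way. Then $m_r^c$ is the sum of $\sum_{\hgt|c_i|=r}c_i\kappa_i$ and of terms that involve only parameters of smaller height.

Suppose that the parameters of height $<r$ have been chosen so that $m_s=m_s^c$ for $s<r$. By associativity, $m_r-m_r^c$ is a cocycle. Choose the parameters of height $r$ so that it is a coboundary. Changing the splitting by a suitable map $1+f_r$, where $f_r$ lowers the height by $r$, we achieve $m_r=m_r^c$ without affecting the lower terms. The infinite composite of these changes is defined, because $f_r$ kills all elements of height $<r$. Hence $D\simeq\cB_c$.

Now let $1+\sum_{r\geq1} f_r$ be an isomorphism $\cB_c\to\cB_{c'}$. Suppose that there is an $r$ for which $f_r\ne0$, or for which $c$ and $c'$ differ in a parameter of height $r$, and take the least one. Comparing the terms that lower the height by $r$ shows that $\sum_{\hgt|c_i|=r}(c_i-c_i')\kappa_i$ is the coboundary of $\pm f_r$. So these parameters agree. Then $f_r$ is a derivation of negative height, and hence zero. This contradiction shows that $c=c'$ and that the isomorphism is the identity.
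\end{proof}

\end{document}
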